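\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\dgm{\mathsf{dgm}}
\def\pack{\mathsf{pack}}
\def\<{\langle}
\def\>{\rangle}

\title[Radius and Persistence]{Radius and Persistence:\\ Sharp Bounds for Point Clouds and Sliding Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How long can a bar be in the Rips barcode of a Euclidean point cloud of radius one?
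We prove that in degrees $k=1,2,3,4$ the answer is $\sqrt{2(k+2)/(k+1)}$, the value for the round $k$-sphere, whatever the ambient dimension and the field of coefficients.
This follows from an inequality for arbitrary metric spaces: in these degrees, a bar longer than $P$ forces $k+2$ points at mutual distances greater than $P$.
In every degree $k$ we prove that births and deaths satisfy $d^2\le b^2+2+O\big(\sqrt{\log(k+1)/k}\,\big)$, and that the hyperbola $d^2=b^2+2$ cannot be lowered anywhere in the range $d\le 2$.
This determines the limiting region occupied by persistence diagrams of high degree, and shows that the longest possible bar tends to $\sqrt2$.
For sliding window embeddings we obtain that the periodicity score of Perea and Harer is at most $1$ for every signal, and that $\sqrt{2/3}$ is the exact threshold above which it forces a peak in the Fourier transform.
\end{abstract}

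\maketitle

\section{Introduction}

Persistent homology is often reduced to a single number, the length of the longest bar.
The data are scaled to have radius one, the number is computed, and a large value is taken as evidence of a loop, a void, or an oscillation.
To read such a number one has to know its range, and what it takes for it to be large.

The sliding window method of Perea and Harer \cite{PH} is a good example.
It turns a signal into a point cloud on the unit sphere of a high-dimensional space, and scores the signal by the maximum $1$-dimensional persistence of that cloud divided by $\sqrt3$.
The denominator is the persistence of the unit circle, and the idea behind the method is that persistence measures roundness.
This idea presupposes an inequality of isoperimetric type: no point cloud of radius one should be more persistent than the circle.
The same question arises in every homological degree, with a sphere in place of the circle, and it concerns all Euclidean data.
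It is the subject of this paper.

\subsection{Previous Work}
Perea and Harer bound the persistence of a periodic signal from below by its Fourier coefficients \cite{PH}, and Gakhar and Perea extend this to quasiperiodic signals \cite{GP}.
The score has been applied to gene expression \cite{PDHH} and to video \cite{TP}.
In \cite[Section 3.4]{TP} it is said to lie between $0$ and $1$ on the strength of the computation for the circle; we have not found a proof for general signals.
A periodicity test based on \v{C}ech persistence, under geometric assumptions on the signal, appears in \cite{TopPT}.

The Rips complexes of the circle are known \cite{AA}, and so is the scale at which the fundamental class of a sphere dies \cite{Katz,AAF,LMO}.
For general spaces, Lim, M\'emoli and Okutan \cite{LMO} bound all bars by the spread of Katz \cite{Katz}, and Balitskiy, Coskunuzer and M\'emoli \cite{BCM} bound them by various widths.
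These invariants have to be estimated for each space.
G\'omez and M\'emoli \cite{GM} treat degree $k$ for spaces with exactly $2k+2$ points, where they bound persistence by the smallest distance.
Wilhelm \cite{Wil} showed that the round sphere has the largest filling radius among manifolds of curvature at least $1$; a point cloud carries no such curvature bound.
For subsets of the unit ball of a Euclidean space of unrestricted dimension, we know of no earlier bound on Rips persistence, in any positive degree, better than the trivial value $2$.

\subsection{Our Contribution}
Let $\Lambda_k$ be the supremum of the lengths of degree $k$ Rips bars over all finite subsets of all Euclidean unit balls. We prove that
\[
\Lambda_1=\sqrt3,\qquad \Lambda_2=\sqrt{8/3},\qquad \Lambda_3=\sqrt{5/2},\qquad \Lambda_4=\sqrt{12/5},\qquad \lim_{k\to\infty}\Lambda_k=\sqrt2 .
\]
The first four values are those of round spheres.
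They come from the Packing Theorem \ref{thmPacking}, which holds in every metric space and also gives a sharp bound for the filling radius.

The limit comes from the Hyperbola Theorem \ref{thmHyperbola}, which says more.
As $k\to\infty$, the set of all birth--death pairs that occur in degree $k$ converges to the region
\[
\mathcal H=\{(b,d)\;:\;0\le b\le d\le 2,\ \ d^2\le b^2+2\}.
\]
For $k\ge5$ we do not determine $\Lambda_k$ exactly; in those degrees our upper and lower bounds differ by less than ten percent, and the gap tends to zero.

For signals we prove statements in the direction opposite to \cite{PH}, from persistence back to the signal.
The score never exceeds $1$.
A score above $\sqrt{2/3}$ forces a Fourier peak in every stretch of the signal covered by consecutive windows, and there is a signal with no sinusoidal component whose score tends to $\sqrt{2/3}$.

\subsection{Outline}
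Section \ref{secMot} fixes notation and presents the examples that guide the proofs, and Section \ref{secBack} collects the topological background.
The Packing Theorem is proved in Section \ref{secPack}.
Section \ref{secHull} studies a hull in which $k$-cycles bound, and Section \ref{secHigh} uses it to prove the Hyperbola Theorem.
Section \ref{secSignals} returns to signals.

\section{Definitions and Motivation}\label{secMot}

Fix a field $\F$, which is used for all homology groups.
For a finite metric space $X$, the Rips complex $R_r(X)$ has as simplices the subsets of diameter at most $r$.
We write $\dgm_k(X)$ for the multiset of pairs $(b,d)$ such that $[b,d)$ is a bar of $r\mapsto H_k(R_r(X))$, and $mp_k(X)$ for the largest value of $d-b$ (zero if there are no bars).
Throughout, $k\ge1$.
Let $\mathcal D_k\subset\R^2$ be the closure of the union of the diagrams $\dgm_k(X)$ over all finite subsets $X$ of the closed unit ball of $\R^N$, for all $N$.
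Thus $\Lambda_k=\max_{\mathcal D_k}(d-b)$. Bounds for balls of other radii follow by scaling. We put
\[
\ell_k=\sqrt{\frac{2(k+2)}{k+1}},
\]
the edge length of a regular simplex inscribed in the unit sphere $S^k\subset\R^{k+1}$.

Given a signal $f:\R\to\R$, an integer $M\ge1$ and a delay $\tau>0$, let $w_t\in\R^{M+1}$ be the vector $(f(t),f(t+\tau),\dots,f(t+M\tau))$ with the mean of its entries subtracted from each entry, and let $x_t=w_t/\|w_t\|$.
For a finite set $T$ of times at which $w_t\neq0$, the \textbf{sliding window cloud} is $X_T=\{x_t:t\in T\}$, and its \textbf{score} is $mp_1(X_T)/\sqrt3$, as in \cite{PH}.

\subsection{Motivation}
The first example is classical \cite{Katz,AAF}.

\begin{example}\label{exSphere}
A subset of $S^k$ with all distances less than $\ell_k$ does not contain the origin in its convex hull.
Otherwise, by Carath\'eodory's theorem, $0=\sum\lambda_ix_i$ is a convex combination of at most $k+2$ of its points.
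With $c=1/(k+1)$ we have $\<x_i,x_j\>>-c$, and so
\[
0=\Big\|\sum\lambda_ix_i\Big\|^2>(1+c)\sum\lambda_i^2-c\ \ge\ \frac{1+c}{k+2}-c=0,
\]
which is absurd.
Now let $X$ be the vertex set of a triangulation of $S^k$ with small mesh $h$.
For $h\le r<\ell_k$ the inclusion of $X$ extends linearly to a map $R_r(X)\to\R^{k+1}\setminus\{0\}$ that has degree one on the triangulation.
Hence $mp_k(X)\ge\ell_k-h$, and $\Lambda_k\ge\ell_k$.
\end{example}

One might try to prove the reverse inequality by showing that any departure from roundness lowers persistence. This is not so.

\begin{example}\label{exNotRound}
Let $f(t)=\sqrt{1-\lambda}\cos t+\sqrt\lambda\cos2t$ with $0<\lambda\le1/4$, and let $M\ge4$, $\tau=2\pi/(M+1)$.
By the Structure Theorem of \cite{PH}, $\<x_t,x_{t+u}\>=(1-\lambda)\cos u+\lambda\cos2u$, so
\[
\<x_t,x_{t+u}\>+\tfrac12=\big(\cos u+\tfrac12\big)\big(2\lambda\cos u+1-2\lambda\big).
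\]
The last factor is nonnegative. Therefore $\|x_t-x_s\|<\sqrt3$ implies $|e^{it}-e^{is}|<\sqrt3$.
As in Example \ref{exSphere}, the loop $t\mapsto x_t$ survives at all scales below $\sqrt3$ once $T$ is dense enough in $[0,2\pi]$.
This curve spans a four-dimensional space, and is as persistent as the circle.
\end{example}

The vertices $\pm e_1,\dots,\pm e_{k+1}$ of the cross-polytope give the point $(\sqrt2,2)$ in degree $k$.
So deaths are not bounded by $\ell_k$, and births must enter any correct statement.

\subsection{Approach}
What the curve of Example \ref{exNotRound} shares with the circle is its inscribed equilateral triangles.
In low degrees we show that a long bar always forces $k+2$ points that are far apart, by cutting the space along spheres.

In high degrees we use concentration of measure.
We fill a $k$-cycle by points which are the centers of highly concentrated probability measures on the cycle.
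Two independent samples from such a measure are rarely much more than $\sqrt2$ apart, apart from a correction for the birth time.
This gives a filling by measures that are almost supported on Rips simplices, and we then round it to a filling in the Rips complex.

\section{Background: Flag Complexes and Persistence}\label{secBack}

A flag complex $L$ is a finite simplicial complex in which every set of pairwise adjacent vertices is a simplex; Rips complexes are examples.
We write $L[U]$ for the subcomplex induced on a set $U$ of vertices.
Two vertices are \emph{neighbors} if they are adjacent or equal.

We use two consequences of the decomposition into bars.
First, if $H_k(R_b)\to H_k(R_r)$ is zero, then every bar born at $b$ dies no later than $r$.
Second, suppose that $\phi_r:H_k(R_r)\to\F$, for $r<d'$, are linear maps compatible with the inclusions, and that $\phi_{b'}\ne0$.
Choosing a summand on which $\phi_{b'}$ is nonzero, we find a bar $[b,d)$ with
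\begin{equation}\label{eqDetect}
b\le b',\qquad d\ge d',\qquad \phi_b\neq0 .
\end{equation}

The next statement is due to Meshulam \cite{Mes}; see \cite{ABV} for its use with Rips complexes.

\begin{proposition}\label{propConic}
Let $L$ be a nonempty flag complex and $j\ge0$. If every set of at most $2j+2$ vertices has a common neighbor, then $\widetilde H_i(L)=0$ for $i\le j$.
\end{proposition}

\begin{proof}
We use induction on $j$. Cover $L$ by the closed stars of its vertices, which are cones.
Any $j+2$ stars meet, so the nerve has no reduced homology in degrees at most $j$.
For $2\le m\le j+1$, the intersection of $m$ stars is a flag complex in which any $2j+2-m$ vertices have a common neighbor.
Since $2j+2-m\ge2(j-m+1)+2$, its reduced homology vanishes in degrees at most $j-m+1$.
Under this condition the homological nerve theorem \cite{Mes} identifies the homology of $L$ with that of the nerve in degrees at most $j$.
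\end{proof}

For sets $Z_1,\dots,Z_{k+1}$ and a nonempty set $I$ of indices, write $Z_I=\bigcap_{i\in I}Z_i$.
Call a complex \textbf{flat} if its homology vanishes in all positive degrees. A flat complex may be empty or disconnected.

\begin{proposition}\label{propNerve}
Let $K\subset L$ be simplicial complexes with $K=\bigcup_{i=1}^{k+1}K[Z_i]$.
Suppose that there are flat complexes $M_I$ with $K[Z_I]\subset M_I\subset L$, such that $M_J\subset M_I$ whenever $J\supset I$, and such that $M_{\{1,\dots,k+1\}}$ is empty or connected.
Then $H_j(K)\to H_j(L)$ is zero for all $j\ge k$.
\end{proposition}

\begin{proof}
Form the double complex $D_{p,q}=\bigoplus_{|I|=p+1}C_q(M_I)$, whose differential in the $p$ direction is the alternating sum of the inclusions.
Summation on the column $p=0$ maps its total complex to $C_*(L)$.
The same construction with $K[Z_I]$ in place of $M_I$ is the Mayer--Vietoris double complex of the cover, and computes $H_*(K)$.
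Hence $H_j(K)\to H_j(L)$ factors through the total homology of $D$.
By flatness this is the homology of the complex $p\mapsto\bigoplus_{|I|=p+1}H_0(M_I)$.
That complex is zero for $p>k$, and its differential is injective for $p=k$ by the last hypothesis.
\end{proof}

\section{The Packing Theorem}\label{secPack}

In this section $X$ is any nonempty finite metric space. Fix $b,P\ge0$, and put
\[
r=b+P,\qquad K=R_b(X),\qquad L=R_r(X).
\]
A subset of $X$ is \textbf{separated} if its distinct points are more than $P$ apart, and \textbf{equilateral} if their distances lie in $(P,r]$.
It is \textbf{small} if it has no separated pair. A small set spans a simplex of $L$, or is empty.

\subsection{Cutting along spheres}
For $a\in X$ define
\[
N(a)=\{x:\operatorname{dist}(a,x)\le r\},\qquad S(a)=\{x:\operatorname{dist}(a,x)>P\},\qquad E(a)=N(a)\cap S(a).
\]
A simplex of $K$ with a vertex outside $N(a)$ lies in $S(a)$. So for every $U\subset X$,
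\begin{equation}\label{eqCut}
K[U]=K[U\cap N(a)]\cup K[U\cap S(a)].
\end{equation}
It follows that the complex
\[
L_a[U]=L[U\cap N(a)]\cup L[U\cap S(a)]
\]
lies between $K[U]$ and $L[U]$.
By the \emph{components} of $U$ we mean the vertex sets of the connected components of $K[U]$.

\begin{proposition}\label{propCut}
Let $U\subset X$ and $a\in X$.
\begin{enumerate}
\item If $U$ contains no equilateral pair, then its components are small.
\item If $U$ is small, or if $a\in U$ and $U\cap S(a)$ is small, then $L_a[U]$ is flat.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Along an edge path in $K[U]$, the distance from the initial vertex changes by at most $b$ at each step. It starts at $0$ and never lies in $(P,P+b]$, so it never exceeds $P$.

(2) The first of the two complexes forming $L_a[U]$ is a cone or is empty. The second, and the intersection of the two, are simplices or are empty. Apply the Mayer--Vietoris sequence.
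\end{proof}

\begin{proposition}\label{propPack}
Let $1\le k\le4$. If $X$ has no separated subset of $k+2$ points, then $H_j(K)\to H_j(L)$ is zero for all $j\ge k$.
\end{proposition}

\begin{proof}
Put $S_0=X$. Choose successively $a_i\in S_{i-1}$, for $i=1,\dots,k$, and set
\[
Z_i=S_{i-1}\cap N(a_i),\qquad S_i=S_{i-1}\cap S(a_i),\qquad Z_{k+1}=S_k .
\]
If some $S_{i-1}$ is empty we stop, and take the remaining sets to be empty.
By \eqref{eqCut}, $K=\bigcup K[Z_i]$.
A separated subset of $S_i$ remains separated when $a_1,\dots,a_i$ are added, so it has at most $k+1-i$ points. In particular $Z_{k+1}$ is small.
We record two further facts.
\begin{enumerate}
\item[(a)] If $i\in I$ is not the largest element of $I$, then $Z_I\subset E(a_i)$.
\item[(b)] If $a_1,\dots,a_m$ are equilateral and $I\subset\{1,\dots,m\}$, then $L[Z_I]$ is a cone with apex $a_{\max I}$.
\end{enumerate}
We will choose the $a_i$ so that Proposition \ref{propNerve} applies, always taking $M_I=\emptyset$ when $Z_I=\emptyset$.
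Let $e$ be the largest size of an equilateral subset of $X$. There are four cases.

\smallskip
\noindent\emph{Case 1: $e\ge k$.}
Take $a_1,\dots,a_k$ equilateral and $M_I=L[Z_I]$.
This is a cone if $k+1\notin I$, by (b), and is a simplex or empty if $k+1\in I$.

\smallskip
\noindent\emph{Case 2: $e=1$.}
By Proposition \ref{propCut}(1), $K$ is contained in a disjoint union of simplices of $L$, and the conclusion is immediate.

\smallskip
\noindent\emph{Case 3: $e=2<k$.}
Take $a_1,a_2$ equilateral and the other $a_i$ arbitrary. Let $M_{\{i\}}=L[Z_i]$, which is a cone or empty.
No set $E(a)$ contains an equilateral pair. So for $|I|\ge2$ the components of $Z_I$ are small, by (a), and we let $M_I$ be the disjoint union of the simplices that they span.
These complexes are flat and nested.
Finally $Z_{\{1,2,3\}}\subset E(a_1)\cap E(a_2)=\emptyset$.

\smallskip
\noindent\emph{Case 4: $e=3$ and $k=4$.}
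Take $a_1,a_2,a_3$ equilateral. Put $W=S_3$, which has no separated triple, and for $J\subset\{1,2,3\}$ put
\[
W_J=W\cap\bigcap_{i\in J}E(a_i).
\]
Since $e=3$, the set $W_{\{1,2,3\}}$ is empty, and $W_J$ has no equilateral pair when $|J|=2$.
If some $W_J$ with $|J|=2$ is nonempty, reorder $a_1,a_2,a_3$ so that it is $W_{\{1,2\}}$, choose $a_4\in W_{\{1,2\}}$, and let $A=\{3\}$.
Otherwise choose any $a_4\in W$ (if $W$ is nonempty) and let $A=\{1,2,3\}$.
In both situations $Z_{J\cup\{4\}}=W_J\cap N(a_4)$.
For each $i\in A$ with $Z_{\{i,4\}}\neq\emptyset$, choose $c_i\in Z_{\{i,4\}}$.
The set $W\cap S(c_i)$ is small, because $c_i\in W$.

Now let $Z_I\ne\emptyset$ and $J=I\cap\{1,2,3\}$. We define $M_I$ as follows.
\begin{enumerate}
\item[(i)] If $4\notin I$ or $J\cap A=\emptyset$, let $M_I=L[Z_I]$.
This is a simplex if $5\in I$. If $5\notin I$ it is a cone: by (b) when $4\notin I$, and with apex $a_4\in W_J$ when $4\in I$.
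\item[(ii)] If $4\in I$ and $J=\{i\}$ with $i\in A$, let $M_I=L_{c_i}[Z_I]$.
This is flat by Proposition \ref{propCut}(2), since $Z_I$ is small if $5\in I$, and contains $c_i$ if $5\notin I$.
\item[(iii)] In the remaining case $4\in I$, $A=\{3\}$, and $J$ is $\{1,3\}$ or $\{2,3\}$.
The components $U$ of $Z_I$ are small, and we let $M_I$ be the disjoint union of the flat complexes $L_{c_3}[U]$.
\end{enumerate}
Each $M_I$ lies between $K[Z_I]$ and $L[Z_I]$, which gives the required inclusions into complexes of type (i).
If $I$ is of type (ii), every larger index set with nonempty intersection is of type (ii) or (iii) with the same point $c_i$.
If $I$ is of type (iii), the only possible larger one is $I\cup\{5\}$, and components of a subset lie in components of the set.
So the complexes are nested. Finally $Z_{\{1,\dots,5\}}\subset W_{\{1,2,3\}}=\emptyset$.
\end{proof}

The cover used here is a relative of the one in Katz's spread lemma \cite{Katz}, and the case $k=1$ resembles Barmak's treatment of independence complexes of triangle-free graphs \cite{Bar}.

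\subsection{The sharp bounds}
Let $\pack_m(X)$ be the largest number $P$ such that $X$ contains $m$ points at mutual distances at least $P$, or zero if $X$ has fewer than $m$ points.

\begin{theorem}[\textbf{Packing}]\label{thmPacking}
Let $1\le k\le4$ and $j\ge k$.
\begin{enumerate}
\item Every finite metric space $X$ satisfies $mp_j(X)\le\pack_{k+2}(X)$.
\item Every finite subset $X$ of a Euclidean unit ball satisfies $mp_j(X)\le\ell_k$.
\end{enumerate}
In particular $\Lambda_k=\ell_k$ for $k=1,2,3,4$.
\end{theorem}

\begin{proof}
For (1), apply Proposition \ref{propPack} with $P=\pack_{k+2}(X)$ and with $b$ the birth time of a given bar.
For (2), any $m=k+2$ points of the unit ball satisfy
\begin{equation}\label{eqVariance}
\sum_{i<i'}\|x_i-x_{i'}\|^2=m\sum_i\|x_i\|^2-\Big\|\sum_ix_i\Big\|^2\le m^2=\binom m2\ell_k^2 ,
\end{equation}
so $\pack_{k+2}(X)\le\ell_k$. Example \ref{exSphere} gives the lower bound for $\Lambda_k$.
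\end{proof}

\begin{remark}
Both sides of (1) are continuous in the Gromov--Hausdorff distance, the left side by stability \cite{CdSO}. So the inequality holds for compact metric spaces.
A closed connected Riemannian $k$-manifold $V$ has a degree $k$ bar over $\F_2$ whose length is twice its mod $2$ filling radius \cite{LMO}. Hence
\[
2\,\mathrm{FillRad}(V)\le\pack_{k+2}(V)\qquad(k\le4)
\]
with no assumption on curvature. By \cite{Katz}, equality holds for round spheres.
\end{remark}

\section{The Geometric Structure of the Hull}\label{secHull}

From now on $k\ge1$ is arbitrary and $n=k+1$. Let $\Omega$ be the open unit ball of $\R^N$, where $N\ge n$.

\begin{definition}
Let $\mathcal F$ be the convex cone of smooth functions on $\Omega$ whose Hessian, at every point, has nonnegative trace on every $n$-dimensional subspace.
The \textbf{hull} of a nonempty compact set $Z\subset\Omega$ is
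\[
\widehat Z=\{p\in\Omega\;:\;\varphi(p)\le\max_Z\varphi\ \text{ for all }\varphi\in\mathcal F\}.
\]
\end{definition}

These are the $n$-plurisubharmonic functions and the $n$-convex hull studied by Harvey and Lawson \cite{HL}.
Linear functions belong to $\mathcal F$, so $\widehat Z$ is a compact subset of the convex hull of $Z$.
It has two properties that we need: it is large enough to fill all $k$-cycles of $Z$, and each of its points is the center of a concentrated measure on $Z$.

\subsection{Cycles bound near the hull}
The following argument is the Morse theory of Sha \cite{Sha} and Wu \cite{Wu}.

\begin{proposition}\label{propFill}
If $U$ is open and $\widehat Z\subset U\subset\Omega$, then $H_k(Z)\to H_k(U)$ is zero.
\end{proposition}

\begin{proof}
Let $\varphi_0(y)=-\log(1-\|y\|^2)-C$, with $C$ so large that $\varphi_0<0$ on $Z$. This function is proper and has positive definite Hessian.
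At each point of the compact set $\{\varphi_0\le0\}\setminus U$, some function of $\mathcal F$ that is negative on $Z$ takes a positive value.
So there are $\varphi_1,\dots,\varphi_m\in\mathcal F$, negative on $Z$, with $\max_{0\le i\le m}\varphi_i>0$ on $\Omega\setminus U$.
Put $\varphi=\sum_{i=0}^me^{A\varphi_i}$.
For large $A$ we have $\varphi<1/4$ on $Z$ and $\varphi>1$ outside $U$.
The formula
\[
\operatorname{Hess}e^{A\varphi_i}=e^{A\varphi_i}\big(A\operatorname{Hess}\varphi_i+A^2\,d\varphi_i\otimes d\varphi_i\big)
\]
shows that the Hessian of $\varphi$ has positive trace on every $n$-dimensional subspace.

By Sard's theorem we can add a linear function of norm less than $1/4$ to make $\varphi$ a Morse function.
It is still proper and bounded below, and its Hessian is unchanged, so every critical point has index at most $n-1=k$.
For a regular value $c\in(1/2,3/4)$, the set $V=\{\varphi\le c\}$ satisfies $Z\subset V\subset U$.
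Up to homotopy, $\Omega$ is obtained from $V$ by attaching cells of dimension at most $k$.
Hence $H_{k+1}(\Omega,V)=0$, and $H_k(V)$ injects into $H_k(\Omega)=0$.
\end{proof}

\subsection{Concentrated measures}

\begin{proposition}\label{propJensen}
For each $p\in\widehat Z$ there is a probability measure $\mu_p$ on $Z$ such that, for every unit vector $u$ and every $0<t<1/2$,
\[
\mu_p\{y:\<u,y-p\>\ge t\}\le\exp\big(-nt^2(\tfrac12-t)\big).
\]
\end{proposition}

\begin{proof}
We use the standard construction of a Jensen measure.
The functions $\varphi|_Z-\varphi(p)$, with $\varphi\in\mathcal F$, form a convex cone in $C(Z)$.
It is disjoint from the open convex cone of strictly negative functions, because $p\in\widehat Z$.
The Hahn--Banach and Riesz theorems give a probability measure $\mu_p$ on $Z$ with
\begin{equation}\label{eqJensen}
\varphi(p)\le\int\varphi\,d\mu_p\qquad(\varphi\in\mathcal F).
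\end{equation}

Put $a=nt^2/2$, $\theta=nt(1-t)u$ and $h(y)=\exp\big(\<\theta,y\>-a\|y\|^2\big)$. Then
\[
\operatorname{Hess}h=h\cdot\big((\theta-2ay)\otimes(\theta-2ay)-2aI\big).
\]
On $\Omega$ we have $\|\theta-2ay\|\le\|\theta\|+2a=nt$.
So the trace of this Hessian on an $n$-dimensional subspace is at most $h\cdot(n^2t^2-2an)=0$, and $-h\in\mathcal F$.
Now \eqref{eqJensen} gives $\int h\,d\mu_p\le h(p)$. Since $\|y\|<1$ on $Z$, it follows that
\[
\int e^{\<\theta,y-p\>}\,d\mu_p(y)\le e^{a}.
\]
By Markov's inequality the measure in the statement is at most $e^{a-t\|\theta\|}=e^{-nt^2(1/2-t)}$.
\end{proof}

The ambient dimension $N$ does not appear in this estimate. The concentration is supplied by the homological degree.

\section{Persistent Homology in High Degrees}\label{secHigh}

\subsection{Rounding measures to simplices}
Let $L$ be a flag complex on a set $X$, and let $\mathcal P$ be the simplex of probability measures on $X$.
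Write $F(x)$ for the set of vertices that are not neighbors of $x$, and define
\[
q(\nu)=\sum_{x\in X}\nu(x)\,\nu(F(x)),\qquad Q=\Big\{\nu\in\mathcal P:q(\nu)<\frac1{8n}\Big\}.
\]
Thus $q(\nu)$ is the probability that two independent samples from $\nu$ are not neighbors, and $L$ is the subcomplex of $\mathcal P$ on which $q$ vanishes.
Relaxations of the Rips complex by averages over pairs of points were studied in \cite{AMMW}.
The relaxation $Q$ loses nothing in degree $k$.

\begin{proposition}\label{propRound}
The map $H_k(L)\to H_k(Q)$ is injective.
\end{proposition}

\begin{proof}
Suppose that a $k$-cycle $z$ of $L$ bounds in $Q$.
By compactness it bounds in $\{q\le\epsilon_0\}$ for some $0\le\epsilon_0<1/(8n)$.
Choose $\epsilon\in(\epsilon_0,1/(8n))$ and then $\delta>0$ with $4n\epsilon+\frac12+2n\delta<1$.
Subdivide $\mathcal P$ barycentrically until each simplex has diameter less than $\delta$ in the $\ell^1$ norm, and each simplex meeting $\{q\le\epsilon_0\}$ lies in $\{q\le\epsilon\}$.
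Let $\Sigma$ be the complex formed by the simplices meeting $\{q\le\epsilon_0\}$ and their faces.
It contains the subdivision $L'$ of $L$, and the subdivided cycle $z'$ bounds in $\Sigma$.

For a simplex $\sigma$ of $\Sigma$ let
\[
B_\sigma=\Big\{x\in X:\ \nu(F(x))\le\frac1{4n}\text{ for some }\nu\in\sigma\Big\}.
\]
These sets increase with $\sigma$. Fix $\nu\in\sigma$.
Markov's inequality gives $\nu(X\setminus B_\sigma)\le4n\epsilon$, while $\nu(F(x))\le\frac1{4n}+\delta$ for each $x\in B_\sigma$.
Hence for any $x_1,\dots,x_{2n}\in B_\sigma$, the set $(X\setminus B_\sigma)\cup\bigcup_iF(x_i)$ has measure less than $1$.
That is, the $x_i$ have a common neighbor in $B_\sigma$.
Since $2n=2k+2$, Proposition \ref{propConic} gives $\widetilde H_i(L[B_\sigma])=0$ for $i\le k$.

Send each vertex of $L'$, which is a measure, to a point of its support.
This is a simplicial approximation $L'\to L$ to the identity.
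It maps each simplex $\sigma$ into $L[B_\sigma]$, because $\nu(F(x))=0$ when $\nu\in L$ and $x$ is in the support of $\nu$.
By induction on skeleta, its chain map extends to an augmentation-preserving chain map from the $(k+1)$-skeleton of $\Sigma$ to $L$ that carries each $\sigma$ into $L[B_\sigma]$.
The image of $z'$ is then a boundary in $L$, and it is homologous to $z$.
\end{proof}

\subsection{An upper bound for deaths}
Put
\[
\epsilon_k=15\sqrt{\frac{\log(17(k+1))}{k+1}} .
\]
We have not tried to optimize the constants.

\begin{proposition}\label{propUpper}
If $X$ is a finite subset of a Euclidean unit ball and $(b,d)\in\dgm_k(X)$, then $d^2\le b^2+2+\epsilon_k$.
\end{proposition}

\begin{proof}
By rescaling slightly and passing to the limit we may assume that $X\subset\Omega$, and we may assume $N\ge n$.
Let $t=\sqrt{6\log(17n)/n}$, so that $6t\le\epsilon_k$.
Since $d\le2$, there is nothing to prove unless $t<1/3$ and $b<\sqrt2$.
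Fix $\rho\in(b/\sqrt2,1]$ and $\delta>0$, and put
\[
s=t+\delta,\qquad \eta=e^{-nt^2/6}=\frac1{17n},\qquad r^2=2+2\rho^2+6s .
\]
We will show that $H_k(R_b(X))\to H_k(R_r(X))$ is zero.
The proposition follows on letting $\rho\downarrow b/\sqrt2$ and $\delta\downarrow0$.
Let $q$ and $Q$ be defined by the flag complex $L=R_r(X)$.

\smallskip
\noindent\emph{Step 1: a cycle in the ball.}
Let $Y$ be the union of the open convex sets $\{y\in\Omega:\|y-x\|<\rho\}$, for $x\in X$, and let $\check C$ be the nerve of this cover.
By Jung's theorem, a set of diameter at most $b$ lies within distance $b/\sqrt2$ of a point of its convex hull. Also $2\rho\le r$. Hence
\[
R_b(X)\subset\check C\subset L .
\]
A subordinate partition of unity defines a map $\kappa:Y\to\check C\subset\mathcal P$, which is a homotopy equivalence by the nerve theorem.
The measure $\kappa(y)$ is supported on points within distance $\rho$ of $y$.
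A given class of $H_k(R_b(X))$ therefore equals $\kappa_*\zeta$ in $H_k(\check C)$, for some nonempty compact $Z\subset Y$ and some $\zeta\in H_k(Z)$.
By Proposition \ref{propRound}, it suffices to show that $\kappa_*\zeta$ vanishes in $H_k(Q)$.

\smallskip
\noindent\emph{Step 2: concentrated measures map into $Q$.}
For $p\in\Omega$ let $\mathcal M_p$ be the convex set of probability measures $\mu$ on $Z$ such that
\[
\mu\{y:\<u,y-p\>>s\}\le\eta\quad\text{for all unit vectors }u .
\]
We claim that $\int\kappa\,d\mu\in Q$ whenever $\mu\in\mathcal M_p$.
Sample $y$ from $\mu$ and then $x$ from $\kappa(y)$, so that $x$ has distribution $\int\kappa\,d\mu$. Put $\xi=x-y$, so that $\|\xi\|<\rho$.
Let $(y',x',\xi')$ be an independent copy. Then
\[
\<x,x'\>=\<x,\,y'-p\>+\<y-p,\,p+\xi'\>+\<p+\xi,\,p+\xi'\>.
\]
In the first term, $x$ is independent of $y'$ and has norm at most $1$. So this term is at least $-s$, except with probability at most $\eta$.
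In the second, $p+\xi'$ is independent of $y$ and has norm at most $2$. So this term is at least $-2s$, except with probability at most $\eta$.
The third term is always at least $-\frac14\|\xi-\xi'\|^2\ge-\rho^2$.
Therefore
\[
\|x-x'\|^2\le2-2\<x,x'\>\le2+2\rho^2+6s=r^2
\]
except with probability at most $2\eta<1/(8n)$. This proves the claim.

\smallskip
\noindent\emph{Step 3: extension over the hull.}
Cover $\widehat Z$ by finitely many open balls of radius $\delta$ with centers $p_i\in\widehat Z$.
Let $U$ be the intersection of their union with $\Omega$, and let $\{\psi_i\}$ be a subordinate partition of unity on $U$.
Since $t<1/3$, Proposition \ref{propJensen} shows that $\mu_{p_i}\in\mathcal M_p$ whenever $\|p-p_i\|<\delta$.
By convexity $\sum_i\psi_i(p)\mu_{p_i}\in\mathcal M_p$ for all $p\in U$. So by Step 2,
\[
g(p)=\sum_i\psi_i(p)\int\kappa\,d\mu_{p_i}
\]
defines a continuous map $g:U\to Q$.
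For $p\in Z$ the point mass at $p$ also belongs to $\mathcal M_p$. By convexity and Step 2 again, the segment from $g(p)$ to $\kappa(p)$ lies in $Q$.
Thus $\kappa_*\zeta=g_*\zeta$ in $H_k(Q)$, and $g_*\zeta=0$ by Proposition \ref{propFill}.
\end{proof}

\subsection{Realizing the region}
Recall that $\mathcal H$ is defined by $0\le b\le d\le2$ and $d^2\le b^2+2$.

\begin{proposition}\label{propLower}
For every $k\ge1$ we have $\mathcal H\subset\mathcal D_k$. The point clouds can be chosen on unit spheres.
\end{proposition}

\begin{proof}
It is enough to treat $(b,d)\in\mathcal H$ with $b<d$.

Suppose first that $b\ge\sqrt2$.
Take the vertices of a rectangle centered at the origin of $\R^2$, with diagonal $d$ and longer side $b$; this is possible since $d/\sqrt2\le b<d$.
Add the points $\pm\frac d2e_i$ for $3\le i\le k+1$.
The Rips complex of these $2k+2$ points is the boundary of a cross-polytope for $b\le r<d$, a proper subcomplex of it for $r<b$, and a simplex for $r\ge d$.
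So $(b,d)$ is in the diagram. Appending a constant coordinate puts the points on a unit sphere.

Now let $b<\sqrt2$. The numbers
\[
\lambda=\max\Big(0,\frac{d^2}2-1\Big),\qquad \gamma=\frac{b^2}2-\lambda,\qquad \alpha=\frac{d^2-b^2}2-\lambda,\qquad \beta=1-\alpha-\gamma-\lambda
\]
are all nonnegative.
Triangulate the boundary of the cube $[-1,1]^{k+1}$ with mesh $h<1$.
For each vertex $y$ choose a label $e(y)\in\{\pm e_1,\dots,\pm e_{k+1}\}$ with $\<e(y),y\>=1$.
For $\sigma>0$ the matrix
\[
\alpha\,e^{-\|y-y'\|^2/\sigma^2}+\lambda\<e(y),e(y')\>+\gamma\,\delta_{yy'}+\beta
\]
is positive semidefinite with unit diagonal, so it is the Gram matrix of a family $X=\{x_y\}$ of unit vectors.
For $y\ne y'$,
\[
\|x_y-x_{y'}\|^2=2\alpha\big(1-e^{-\|y-y'\|^2/\sigma^2}\big)+\lambda\|e(y)-e(y')\|^2+2\gamma .
\]
This is always at most $2\alpha+4\lambda+2\gamma=d^2$. Moreover:
\begin{itemize}
\item if $e(y)\ne e(y')$, it is at least $2\lambda+2\gamma=b^2$;
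\item if $e(y)=-e(y')$, then $\|y-y'\|\ge2$, and it is at least $d'^2:=d^2-2\alpha e^{-4/\sigma^2}$;
\item if $yy'$ is an edge of the triangulation, it is at most $b'^2:=b^2+2\alpha h^2/\sigma^2$.
\end{itemize}
Take $\sigma$ small and then $h$ much smaller, so that $b'<d'$.
For $r<d'$ the labels define a simplicial map from $R_r(X)$ to the boundary $O$ of the cross-polytope, and hence a map $\phi_r:H_k(R_r(X))\to H_k(O)=\F$.
For $r<b$ the labels are constant on connected components, so $\phi_r=0$.
The complex $R_{b'}(X)$ contains the triangulation.
If $y$ is a point of one of its simplices and $v$ is a vertex of that simplex, then $\<e(v),y\>\ge1-h>0$. So the labeling has degree one on the triangulation, and $\phi_{b'}\ne0$.
By \eqref{eqDetect} there is a bar with birth in $[b,b']$ and death in $[d',d]$.
Finally, $b'$ and $d'$ can be made arbitrarily close to $b$ and $d$.
\end{proof}

Propositions \ref{propUpper} and \ref{propLower} combine as follows.

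\begin{theorem}[\textbf{Hyperbola}]\label{thmHyperbola}
For every $k\ge1$ and every field of coefficients,
\[
\mathcal H\ \subset\ \mathcal D_k\ \subset\ \{(b,d):0\le b\le d\le2,\ \ d^2\le b^2+2+\epsilon_k\}.
\]
In particular, $\mathcal D_k$ converges to $\mathcal H$ in the Hausdorff distance as $k\to\infty$.
\end{theorem}

Using $(d-b)^2\le d^2-b^2$, Example \ref{exSphere} and the Packing Theorem, we obtain:

\begin{corollary}\label{corLambda}
For every $k\ge4$,
\[
\sqrt2<\ell_k\le\Lambda_k\le\min\Big(\sqrt{12/5},\ \sqrt{2+\epsilon_k}\Big).
\]
Hence $\Lambda_k\to\sqrt2$.
\end{corollary}

\section{Examples: From the Score to the Signal}\label{secSignals}

All of the bounds above apply to sliding window clouds, and cannot be improved for them.
Indeed, any finite set of unit vectors can be placed isometrically in the hyperplane of vectors with mean zero.
Concatenating these vectors gives a signal that has them as its windows at a suitable set $T$ of times.

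\subsection{The largest score}

\begin{corollary}
For every signal, window, set of times and field, the score $\sigma$ is at most $1$.
If $\sigma>0$, then for every $t\in T$ there are $t',t''\in T$ with
\[
\|x_t+x_{t'}+x_{t''}\|\le3\sqrt{1-\sigma^2}.
\]
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thmPacking}(2).
For the second, let $[b,d)$ be a longest bar and let $0\le P<d-b$.
If $S(x_t)$ were small, Case 1 of the proof of Proposition \ref{propPack}, with $k=1$ and $a_1=x_t$, would give $d\le b+P$.
So $x_t$ belongs to a separated triple.
Letting $P\uparrow\sqrt3\,\sigma$, we find a triple containing $x_t$ whose three distances are at least $\sqrt3\,\sigma$. Now use the identity in \eqref{eqVariance}.
\end{proof}

A score near $1$ therefore means that every window is nearly cancelled by two others, as in a three-phase current.
By Example \ref{exNotRound}, it does not mean that the signal is nearly a sinusoid.

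\subsection{The threshold for a Fourier peak}
Suppose that $T$ contains the times $t_j=t_0+j\tau$ for $0\le j\le M$. For any constant $c$, the quantity
\[
\Pi=\frac{\max_{\xi\in\R}\Big|\sum_{m=0}^{2M}\big(f(t_0+m\tau)-c\big)e^{-im\xi}\Big|^2}{(M+1)\min_j\|w_{t_j}\|^2}
\]
is the height of the periodogram on this stretch of the signal, relative to the energy of the windows.
For a stationary signal and a long window, it is comparable to the fraction of the variance carried by the strongest sinusoid.

\begin{theorem}[\textbf{Threshold}]\label{thmThreshold}
\leavevmode
\begin{enumerate}
\item Every $(b,d)\in\dgm_k(X_T)$ satisfies $d^2\le2+2\sqrt{(2k+2)\Pi}$. In particular, a score $\sigma>\sqrt{2/3}$ forces
\[
\Pi\ge\frac{(3\sigma^2-2)^2}{16}
\]
on every such stretch.
\item Let $f(t)=\cos(\pi\alpha t^2)$ with $\alpha$ irrational, $\tau=1$ and $T=\{0,1,\dots,S\}$.
Then $\Pi\to0$ as $M\to\infty$ (with $c=0$, uniformly in $t_0$), but the score $\sigma$ satisfies
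\[
\lim_{M\to\infty}\ \lim_{S\to\infty}\ \sigma=\sqrt{2/3}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $g(m)=f(t_0+m\tau)-c$ for $0\le m\le2M$, and $g(m)=0$ otherwise.
If $v$ is a unit vector with mean zero, then $\<w_{t_j},v\>=\sum_mg(j+m)v_m$.
Parseval's identity bounds $\sum_j\<w_{t_j},v\>^2$ by the numerator of $\Pi$. Hence
\[
\frac1{M+1}\sum_{j=0}^M\<x_{t_j},v\>^2\le\Pi .
\]
Let $\gamma>\sqrt{(2k+2)\Pi}$.
For each $x\in X_T$, the fraction of indices $j$ with $\<x_{t_j},x\><-\gamma$ is at most $\Pi/\gamma^2<1/(2k+2)$.
So if $r^2\ge2+2\gamma$, any $2k+2$ vertices of $R_r(X_T)$ have a common neighbor, and $H_k(R_r(X_T))=0$ by Proposition \ref{propConic}.
This proves the bound on $d$. The claim about the score follows from $3\sigma^2\le d^2$ for a longest bar in degree one.

(2) We use two results of Weyl \cite{Weyl}.
For irrational $\beta$, the sum $\sum_{m=0}^Me^{i(\pi\beta m^2+\xi m)}$ is $o(M)$, uniformly in $\xi$.
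Also, the pairs $(\pi\alpha t^2,2\pi\alpha t)$, for $t=0,1,2,\dots$, are equidistributed modulo $2\pi$.

The window at time $t$ has entries $\cos(\theta+\xi m+\pi\alpha m^2)$, where $(\theta,\xi)=(\pi\alpha t^2,2\pi\alpha t)$.
By the first result with $\beta=\alpha$ and $\beta=2\alpha$, for all $(\theta,\xi)$ these entries have mean $o(1)$ and mean square $\frac12+o(1)$.
Moreover $\Pi\to0$, and the centered and normalized vectors $x(\theta,\xi)$ satisfy
\[
\<x(\theta,\xi),x(\theta',\xi')\>=\frac1{M+1}\sum_{m=0}^M\cos\big(\theta-\theta'+(\xi-\xi')m\big)+o(1)
\]
uniformly. Part (1) bounds the score above by $\sqrt{2/3}+o(1)$.

If $\xi$ and $\xi'$ are at least $\pi/2$ apart on the circle, the inner product above is $o(1)$.
So there is $d_M=\sqrt2-o(1)$ such that, for $r<d_M$, the points $e^{i\xi}$ attached to the vertices of any simplex of $R_r(X_T)$ lie in an open half-plane bounded by a line through the origin.
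(We index vertices by $T$; repeated points do not change the diagram.)
Thus $x_t\mapsto e^{i\xi}$ extends linearly to a map $R_r(X_T)\to\C\setminus\{0\}$.
Now fix a large $M$ and let $S\to\infty$.
By the second result $X_T$ converges to the set of all $x(\theta,\xi)$, so the score converges by stability \cite{CdSO}.
The closed curve $\xi\mapsto x(0,\xi)$ is approximated by edge loops of $X_T$ whose mesh tends to zero and whose images have winding number one.
By \eqref{eqDetect}, the limiting score is at least $d_M/\sqrt3$.
\end{proof}

For long windows, then, a score of $0.81$ is compatible with a signal that has no sinusoidal component at all, while a score of $0.82$ is not.

\section{Final Remarks}

We have found the largest persistence of a Euclidean point cloud of given radius in degrees one through four, and the limiting region filled by the diagrams as the degree grows.
The results do not depend on the number of points, the ambient dimension or the field.
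They show that $\ell_k$ is the right constant by which to normalize a score built from degree $k\le4$.
For instance, the quasiperiodicity score of \cite{TP} uses $\sqrt3$ in degree two, where the sharp constant is $\sqrt{8/3}$.

We conjecture that $\Lambda_k=\ell_k$ for every $k$, but have not proved this for any $k\ge5$.
Case 1 of Proposition \ref{propPack} works in every degree, so the difficulty lies with spaces that have no equilateral set of $k$ points at the relevant scale.
We also do not know whether the inequality $mp_k\le\pack_{k+2}$ holds for all metric spaces when $k\ge5$.
The round sphere shows that the error term in the Hyperbola Theorem cannot be smaller than $2/(k+1)$, and it would be interesting to know whether $1/k$ is its true order.

\end{document}
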